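\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\E}{\mathbb{E}}

\title{Generalised Quantum Tree Search in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the quadratic quantum speedup for tree search parallelises almost optimally, whatever the branching factors and however unbalanced the tree. Suppose that classical depth-first search generates at most $T$ nodes of an unknown tree of depth $d$. With $p$ quantum queries per round, the same goal can be found in $O(d+\sqrt{Td/p}\,\log d)$ rounds, and $\Omega(d+\sqrt{Td/p})$ rounds are necessary. For $p=1$ the logarithm disappears. The results extend to heuristic search.
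\end{abstract}

\noindent\textbf{Keywords:} Quantum Tree Search, Quantum Speedup, Parallel Queries

\section{Problem statement}

An agent in a deterministic environment plans by searching a tree of action sequences \cite{RN}. The number of admissible actions changes from state to state, dead ends occur at every depth, and the shape of the tree is learnt only by applying actions. Grover's algorithm \cite{Grover} copes poorly with this, since padding all sequences to a common alphabet makes it pay for the maximum branching factor \cite{TW}. Sequeira, Santos and Barbosa \cite{SSB} proposed to prepare, at each state $s$, the uniform superposition of the admissible actions $A_s$, and then to amplify the goal. They left the proof of a quadratic speedup to later work. In their state a path has probability $\prod_s 1/|A_s|$ (see also \cite{Wichert}), which can be far below the reciprocal of the size of the tree. If each state on the way to the goal has two actions, one of which leads to a dead end, then the tree has $2d+1$ nodes and amplification takes $\Theta(2^{d/2})$ iterations. A speedup on all trees therefore needs a different method.

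Quantum walks provide one. Montanaro \cite{Montanaro} detects a goal in a tree of size $T$ and depth $d$ with $O(\sqrt{Td})$ queries. Jarret and Wan \cite{JW} find a goal at the price of further logarithmic factors, and Vihrovs \cite{Vihrovs} allows transitions of varying cost. When $T$ counts only the nodes that depth-first search visits before it stops, Ambainis and Kokainis \cite{AK} need $\widetilde O(\sqrt T d^{3/2})$ queries, and Chakrabarti et al.\ \cite{CMYP} need $\widetilde O(\sqrt T d)$.

All these algorithms are sequential, whereas large searches are run in parallel. With $p$ processors, classical backtracking takes $O(T/p+d)$ steps on every tree \cite{KZ}, so enough classical processors overtake the quantum walk. For unstructured search the two resources combine well: $N$ items take $\Theta(\sqrt{N/p})$ rounds of $p$ queries \cite{Zalka}, because the items can be dealt into $p$ equal parts in advance. An unknown tree cannot be dealt in this way. If it is cut at a fixed level, almost all the remaining work may lie below a single node. Existing depth-limited versions of quantum backtracking process portions of the tree in turn \cite{Booth}, or estimate the cost of splitting under assumptions on subtree sizes \cite{BBTV}. To our knowledge, the best published worst-case guarantee with $p$ queries per round is the smaller of $O(\sqrt{Td})$ and $O(T/p+d)$, even for detection.

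This paper determines the complexity up to a factor $O(\log d)$. With $T$ a bound on the number of nodes generated by depth-first search, we give: \textbf{(1)} an algorithm that finds the first goal in $O(d+\sqrt{Td/p}\,\log 2d)$ rounds, and in $O(\sqrt{Td})$ queries when $p=1$, with no dependence on the branching factors; \textbf{(2)} an extension to informed search and to unknown $T$; and \textbf{(3)} a lower bound of $\Omega(d+\sqrt{Td/p})$ rounds. For example, when $p=\sqrt{T/d}$ the earlier guarantees are both of order $\sqrt{Td}$, and ours is $O(T^{1/4}d^{3/4}\log 2d)$. As in the work on parallel queries \cite{Zalka,JMW}, we count rounds of oracle calls and do not bound the other gates.

\section{Research directions}

\subsection{The search model}

The sets of states and actions are fixed and finite. The admissible actions at $s$ are numbered $1,\dots,|A_s|$ in the order in which the agent would try them. An instance $x$ is an oracle. At \emph{position} $(s,a)$ it returns the successor $s'$, the number $|A_{s'}|$, and whether $s'$ is a goal. It returns a dummy symbol if $a$ is not admissible. The initial state and its number of actions are known, and it is not a goal. A \emph{round} consists of $p$ simultaneous quantum queries.

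A \emph{node} is an admissible action sequence of length at most $d$, and the root is the empty sequence. Nodes are ordered lexicographically, with a prefix before its extensions. This is the depth-first order. A node and its descendants form an interval, so
\begin{equation}\label{eq:prefix}
\text{if $u$ is an ancestor of $v$ and $u<c\le v$, then $u$ is a proper ancestor of $c$.}
\end{equation}
Let $m$ be the first goal, or the last node if there is no goal. Let $T(x)$ be the number of non-root nodes $v\le m$. This is the cost of classical depth-first search, and the whole tree may be much larger. The task is to output the first goal or to report that there is none.

A classical process \emph{generates} a child of an already generated node by making the corresponding query. The root counts as generated. A node is \emph{visible} once its parent has been generated, since its existence is then known.

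For a set $Z$ of at most $p$ positions, let $x_Z$ be the list of answers on $Z$. Up to a constant factor, a round is equivalent to one query to the string $(x_Z)_Z$ \cite{JMW}. The adversary bound, applied to this string, gives the only two outside results that we use.

\begin{fact}[\cite{LMRSS,JMW}]\label{fact:upper}
Let $f$ be a function on a set of instances. Suppose that vectors $u_{x,Z},v_{x,Z}$ satisfy, for all $x,y$ in this set,
\[
\sum_{Z:\,x_Z\ne y_Z}\langle u_{x,Z}|v_{y,Z}\rangle=
\begin{cases}1&f(x)\ne f(y),\\0&f(x)=f(y),\end{cases}
\qquad \sum_Z\|u_{x,Z}\|^2\le C,\qquad \sum_Z\|v_{x,Z}\|^2\le C .
\]
Then $f$ can be computed with error at most $1/10$ in $O(C)$ rounds.
\end{fact}

\begin{fact}[\cite{HLS,JMW}]\label{fact:lower}
Let $f$ be a Boolean function, and let $\Gamma\neq0$ be a real matrix with rows indexed by $f^{-1}(0)$ and columns by $f^{-1}(1)$. Let $\Delta_Z[y,x]$ be $1$ if $y_Z\ne x_Z$ and $0$ otherwise. Computing $f$ with error at most $1/3$ takes $\Omega(\|\Gamma\|/\max_Z\|\Gamma\circ\Delta_Z\|)$ rounds, where $\circ$ is the entrywise product.
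\end{fact}

\subsection{Generalising for non-constant branching}

We first reduce the design of a quantum algorithm to that of a classical program which may fork. At a fork, a process is replaced by an ordered list of copies. The copies inherit its memory and never communicate again.

Formally, a \emph{forking program} is a finite rooted tree, independent of $x$, whose vertices are called \emph{steps}. A \emph{query step} $\nu$ carries a set $Z(\nu)$ of at most $p$ positions and has one child for each possible answer. A \emph{fork} has an ordered list of children. A leaf either rejects, or accepts with an output. The \emph{run} on $x$ is the subtree obtained by following all children of each fork, and the child that matches $x$ at each query step.

We require every run to contain an accepting leaf. Let $\lambda(x)$ be the leftmost one, and call the path to it the \emph{principal path}. Let $D(x)$ be the number of query steps on this path. Let $W(x)$ be the number of query steps of the run that lie on this path or to its left.

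\begin{lemma}\label{lem:fork}
Let $D,W\ge1$. On the instances with $D(x)\le D$ and $W(x)\le W$, the leaf $\lambda(x)$ can be computed with error at most $1/10$ in $O(\sqrt{DW})$ rounds.
\end{lemma}

Detecting an accepting leaf, given a bound on the whole run, is essentially Montanaro's theorem. The vectors below are in the spirit of the decision tree speedups of Lin and Lin \cite{LL} and of Beigi and Taghavi \cite{BT}.

\begin{proof}
For a query step $\nu$, put $\pi_x(\nu)=1$ if $\nu$ is on the principal path of $x$, and $\pi_x(\nu)=0$ otherwise. Put $w_x(\nu)=1/2$ if $\nu$ is on this path, $w_x(\nu)=1$ if $\nu$ is in the run on $x$ and to the left of this path, and $w_x(\nu)=0$ otherwise. With $\theta=(W/D)^{1/4}$, define
\begin{align*}
u_{x,Z}&=\sum_{\nu:\,Z(\nu)=Z}\bigl(\theta\,\pi_x(\nu)|\nu,0\rangle+\theta^{-1}w_x(\nu)|\nu,1\rangle\bigr),\\
v_{x,Z}&=\sum_{\nu:\,Z(\nu)=Z}\bigl(\theta^{-1}w_x(\nu)|\nu,0\rangle+\theta\,\pi_x(\nu)|\nu,1\rangle\bigr).
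\end{align*}
Both sums of squared norms are at most $\theta^2D+\theta^{-2}W=2\sqrt{DW}$. The sum of inner products in Fact~\ref{fact:upper} equals
\[
\sum_{\nu}\bigl(\pi_x(\nu)w_y(\nu)+w_x(\nu)\pi_y(\nu)\bigr),
\]
taken over the query steps at which $x$ and $y$ give different answers. If $\lambda(x)=\lambda(y)$, then $x$ and $y$ agree along their common principal path, and the sum is $0$. Otherwise, let $\mu$ be the last step common to the two principal paths. The instances agree at the query steps above $\mu$, so these contribute nothing.

If $\mu$ is a query step, it contributes $1/2+1/2$. The later steps of either path are absent from the other run, so the sum is $1$.

If $\mu$ is a fork, assume by symmetry that $x$ takes the earlier child. Then $w_x$ vanishes on the rest of the path of $y$. The leaf $\lambda(x)$ is not in the run on $y$, as it would be an accepting leaf to the left of $\lambda(y)$. So the path of $x$ has a first query step $\nu$ at which the instances disagree. This step is in the run on $y$ and has $w_y(\nu)=1$. The steps after it are not in the run on $y$. The sum is again $1$, and Fact~\ref{fact:upper} applies.
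\end{proof}

Each of our programs begins with a fork whose left child performs the search and whose right child accepts with the output ``no goal''. For $p=1$ the search is simple. At a goal, accept. At any other node, fork over its children in order, generate the chosen child and continue from it; reject if there are no children. Here $D(x)\le d$, and the query steps counted by $W(x)$ correspond to the non-root nodes $v\le m$. Lemma~\ref{lem:fork} gives the following.

\begin{theorem}\label{thm:seq}
Given a bound $T\ge T(x)$, the first goal can be found, or its absence reported, with probability at least $9/10$ using $O(\sqrt{Td})$ sequential queries.
\end{theorem}

\subsection{Generalising for parallel queries}

For general $p$ we want a program with $D(x)$ close to $d$ and $W(x)$ close to $T/p$. A process could hold a batch of $p$ nodes and fork whenever the batch overflows. However, one node of each batch might start a long chain. About $T/p$ processes would then each spend $d$ rounds making one useful query per round, and processes cannot merge.

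Our remedy is to abandon small batches at regular depths and let randomly chosen nodes recompute larger ones. The small batches serve only to reach these nodes. This is done at $O(\log d)$ scales, with sampling rates that halve from one scale to the next, as in a skip list \cite{Pugh}.

Assume that $d=2^J$. This is arranged by at most doubling $d$ and giving no children to the nodes at the original limit. For $0\le j\le J$ and a multiple $\ell$ of $2^j$ with $0\le\ell<d$, the \emph{slab} $(j,\ell)$ consists of the nodes with depth in $(\ell,\ell+2^j]$. Before any query is made, each non-empty action sequence of length at most $d$ is declared a \emph{$j$-cut} with probability $1/(p2^j)$, independently for all sequences and all $j$. Once the cuts are fixed, the program is deterministic.

A \emph{range} is an interval of nodes $I=[\alpha,\omega)$, where the \emph{start} $\alpha$ is a node and $\omega$ is a node or $\infty$. A process stores a range by its two ends. The range is \emph{ready at level $\ell$} if $\alpha$ has depth at most $\ell$ and the process has generated every node of $I$ of depth at most $\ell$.

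A call $\Split(j,\ell,I)$ receives a range that is ready at level $\ell$. Write $\Phi$ for the set of nodes of $I$ in the slab $(j,\ell)$, and $c_1<\dots<c_r$ for the $j$-cuts in $\Phi$. The \emph{pieces} of the call are
\[
[\alpha,c_1),\ [c_1,c_2),\ \dots,\ [c_r,\omega),
\]
or just $I$ if $r=0$. The call will return each piece in a separate process. It uses the following subroutine, where $c$ is the start of a piece and is visible or generated.

\begin{quote}
$\Sweep(c)$. Repeat the following. Let $e$ be the least visible $j$-cut in $\Phi$ that is greater than $c$, or $\omega$ if there is none. If every visible node of $\Phi\cap[c,e)$ has been generated, return $[c,e)$. Otherwise, use one round to generate the $p$ least visible, ungenerated nodes of $\Phi\cap[c,e)$, or all of them if there are fewer.
\end{quote}

This is the parallel depth-first schedule of Blelloch, Gibbons and Matias \cite{BGM}, restricted to one piece. We include the usual counting argument.

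\begin{lemma}\label{lem:sweep}
$\Sweep(c)$ returns the piece $K$ that starts at $c$, ready at level $\ell+2^j$. It uses at most $|K\cap\Phi|/p+2^j$ rounds.
\end{lemma}

\begin{proof}
Write $K=[c,e^*)$ and $P=K\cap\Phi$. Let $v\in\Phi$ satisfy $c\le v\le e^*$, and let $u$ be its parent. If $u<c$, then $u$ is a proper ancestor of $c$ by \eqref{eq:prefix}, so it is already generated. If $u\ge c$, then $u\in K$. In that case either $u$ has depth $\ell$ and is already generated, or $u\in P$. It follows that the shallowest ungenerated nodes of $P$ are always visible.

We always have $e\ge e^*$, and the nodes of $P$ precede the other nodes of $\Phi\cap[c,e)$. So, while $P$ has ungenerated nodes, the sweep continues, and each round generates either $p$ nodes of $P$ or all the visible, ungenerated nodes of $P$. The first case occurs at most $|P|/p$ times. The second raises the least depth of an ungenerated node of $P$, so it occurs at most $2^j$ times. Once $P$ is generated, $e^*$ is either $\omega$ or a visible cut. Hence $e=e^*$ and the sweep returns $K$, which is now ready at level $\ell+2^j$.
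\end{proof}

The full procedure is as follows.

\begin{quote}
$\Split(j,\ell,I)$, where $I=[\alpha,\omega)$.
\begin{enumerate}
\item Set $K\gets\Sweep(\alpha)$. If $K=I$, return $K$.
\item Fork into two processes. The left one returns $K$ and the right one continues.
\item If $j=0$, set $I''\gets I$. Otherwise, set
\[
I'\gets\Split(j-1,\ell,I),\qquad I''\gets\Split(j-1,\ell+2^{j-1},I').
\]
\item Fork over the $j$-cuts $c\in\Phi\cap I''$ in increasing order, rejecting if there are none. Return $\Sweep(c)$.
\end{enumerate}
\end{quote}

Every process that returns from a subcall carries on separately. The sweep in line 4 refers to the slab and range of the present call, so its piece may extend beyond $I''$. This is how smaller batches are merged.

\begin{lemma}\label{lem:split}
From left to right, the processes returning from a call return its pieces in increasing order, each exactly once and each ready at level $\ell+2^j$.
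\end{lemma}

\begin{proof}
Lines 1 and 2 return the first piece, and line 3 is reached exactly when there are other pieces. If $j=0$, the parent of a node of $\Phi$ is either a node of $I$ of depth $\ell$ or, by \eqref{eq:prefix}, an ancestor of $\alpha$. So all of $\Phi$ is visible. If $j>0$, then by induction the ranges $I'$ partition $I$ in order and are ready at level $\ell+2^{j-1}$. The ranges $I''$ likewise partition each $I'$ in order and are ready at level $\ell+2^j$. In both cases line 4 can be carried out, and over all processes it lists each $j$-cut of $\Phi$ once, in order. Lemma~\ref{lem:sweep} completes the proof.
\end{proof}

The search calls $\Split(J,0,[\mathrm{root},\infty))$. A returning process has generated every node of its piece. It accepts with the least goal in the piece, and rejects if there is none. By Lemma~\ref{lem:split}, the leftmost accepting leaf gives the correct answer for every choice of cuts.

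It remains to bound $D(x)$ and $W(x)$. Fix $x$, so that all expectations are over the cuts. The \emph{price} of a sweep is the bound $|K\cap\Phi|/p+2^j$ of Lemma~\ref{lem:sweep}. For a node $z\in I$, the \emph{$z$-branch} of a call is the path from its beginning to the return of the piece containing $z$. We repeatedly use that, in any fixed list of nodes, the expected number of entries up to and including the first $j$-cut (or to the end of the list) is at most $p2^j$.

\begin{lemma}\label{lem:depth}
$\E\,D(x)\le5(J+1)d$.
\end{lemma}

\begin{proof}
For fixed $j,\ell,I$ and $z\in I$, the total price of the sweeps on the $z$-branch depends only on the cuts of scale at most $j$ in the slab $(j,\ell)$. We show by induction that its expectation is at most $5(j+1)2^j$.

The sweep in line 1 has expected price at most $2\cdot2^j$. The sweep in line 4, if present, returns the piece containing $z$. Scanning $\Phi$ backwards and forwards from $z$ shows that this piece contains at most $2p2^j$ nodes of $\Phi$ in expectation. This sweep therefore contributes at most $3\cdot2^j$. This settles $j=0$.

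For $j>0$, condition on the $j$-cuts. This fixes the start $c$ of the piece containing $z$. If the $z$-branch reaches line 3, it follows the $c$-branch of both subcalls. By induction, the first contributes at most $5j2^{j-1}$ in expectation. Now condition also on the cuts of lower scale in the slab $(j-1,\ell)$. This fixes $I'$ and leaves the cuts of lower scale in the slab $(j-1,\ell+2^{j-1})$ independent. So the second subcall also contributes at most $5j2^{j-1}$. The total is at most $5\cdot2^j+5j2^j$.

If there is a goal, the query steps of the principal path are those of the $m$-branch of the top call. If there is none, $D(x)=0$.
\end{proof}

\begin{lemma}\label{lem:size}
$\E\,W(x)\le(J+1)\bigl(4T(x)/p+2d\bigr)$.
\end{lemma}

\begin{proof}
Call a sweep or a call \emph{early} if its piece or range starts at a node that is at most $m$. We first show that only early sweeps contribute to $W(x)$. This is clear if there is no goal. Otherwise, it is the case $z=m$ of the following claim for the top call: within a call, each sweep on or to the left of the $z$-branch starts at a node that is at most $z$.

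The claim is immediate if $z$ is in the first piece. Otherwise, let $c\le z$ be the start of its piece. The sweep in line 1 starts at $\alpha\le c$. For $j>0$, the $z$-branch follows the $c$-branch of both subcalls, and induction covers the sweeps of these subcalls that lie on or to the left of it. A process that returns from a subcall further to the left holds a range lying entirely before $c$, and all its remaining sweeps in this call start in that range. Finally, at the fork in line 4 on the $z$-branch, the children on or to the left of the branch sweep from cuts that are at most $c$. This proves the claim.

Next, the calls in the run with given parameters $(j,\ell)$ have pairwise disjoint ranges. This follows by downward induction on $j$: a call makes at most one first subcall, on its own range, and one second subcall for each piece of the first. Each piece is swept once. So the sweeps belonging to a given slab have pairwise disjoint pieces.

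Fix a scale $j$. It has $d/2^j$ slabs. We bound the two terms of the price separately, summing over the early sweeps of this scale.

\emph{The term $|K\cap\Phi|/p$.} Each non-root node $v\le m$ is counted at most once. A node $v>m$ is counted only in a piece that contains $m$, and there is at most one such piece per slab. In that case $v$ precedes the first $j$-cut of its slab that is greater than $m$. Each slab has at most $p2^j$ such nodes in expectation. The expected sum is thus at most $T(x)/p+d$.

\emph{The term $2^j$.} Let $\sigma_j$ be the number of $j$-cuts among the nodes $v\le m$, so that $\E\,\sigma_j=T(x)/(p2^j)$. Let $\gamma_j$ be the number of early calls of scale $j$. A sweep is either the first sweep of its call or starts at a $j$-cut of its slab. So there are at most $\gamma_j+\sigma_j$ early sweeps.

We have $\gamma_J=1$. For $j<J$, an early call of scale $j$ has an early parent call that reaches line 3, and so has a $(j+1)$-cut in its set $\Phi$. Either this cut is at most $m$, or the range of the parent contains $m$. By disjointness there are at most $\sigma_{j+1}+d/2^{j+1}$ such parents. Each has two subcalls that start where it starts. Every other subcall starts at a $j$-cut, and each $j$-cut starts at most one of them. Hence
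\[
\gamma_j\le2\sigma_{j+1}+d/2^j+\sigma_j .
\]
For every $j\le J$ we conclude that $2^j\,\E(\gamma_j+\sigma_j)\le3T(x)/p+d$.

Adding the two terms and summing over the $J+1$ scales proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
Given a bound $T\ge T(x)$, the first goal can be found, or its absence reported, with probability at least $4/5$ in
\[
O\!\left(d+\sqrt{\frac{Td}{p}}\;\log 2d\right)
\]
rounds of $p$ quantum queries. The implied constant does not depend on the branching factors.
\end{theorem}

\begin{proof}
Suppose first that $T\le pd$. For $2d$ rounds, classically generate the $p$ least visible, ungenerated nodes, and output the least goal seen, if any. The nodes $v\le m$ form an initial segment that is closed under taking ancestors. By the counting argument of Lemma~\ref{lem:sweep}, they are all generated within $T/p+d\le2d$ rounds. So the output is correct.

Suppose now that $T>pd$. Draw the cuts, and apply Lemma~\ref{lem:fork} to the resulting program with
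\[
D=100(J+1)d,\qquad W=20(J+1)(4T/p+2d).
\]
By Lemmas \ref{lem:depth} and \ref{lem:size} and Markov's inequality, both $D(x)\le D$ and $W(x)\le W$ hold with probability at least $9/10$. The quantum algorithm then errs with probability at most $1/10$. It takes $O(\sqrt{DW})=O((J+1)\sqrt{Td/p})$ rounds.
\end{proof}

\subsection{Informed quantum tree search}

Our programs know the action sequence and the oracle answers leading to each node that they generate. Theorems \ref{thm:seq} and \ref{thm:main} therefore still hold if pruning and the goal test depend on this whole path. We use this twice, first to remove the need for a bound on $T(x)$.

\begin{corollary}\label{cor:unknown}
There is an algorithm that is given no bound on $T=T(x)$ and, with probability at least $2/3$, halts with the correct answer within
\[
O\bigl((d+\sqrt{Td/p}\,)\,\log 2d\,\log\log(T+4)\bigr)
\]
rounds. For $p=1$ the factor $\log 2d$ can be omitted.
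\end{corollary}

\begin{proof}
A \emph{trial} with integer parameter $B$ declares each non-empty action sequence a \emph{stop}, independently with probability $1/B$. It treats stops as extra goals and runs Theorem~\ref{thm:main} with the bound $5B$. It reports ``undecided'' if the output is a stop, and reports the output otherwise.

The bound $5B$ fails only if the tree has more than $5B$ non-root nodes and none of the first $5B$ is a stop. This has probability at most $e^{-5}<0.01$. So a trial reports the correct answer or ``undecided'' with probability at least $0.79$. If $B\ge100T$, then with probability at least $0.99$ no node $v\le m$ is a stop, and the trial reports the correct answer with probability at least $0.79$.

In phase $i=1,2,\dots$, run $\Theta(\log(i+1))$ trials with $B=pd2^i$. Halt if a strict majority report the same answer, other than ``undecided''. By Hoeffding's inequality, the constant can be chosen so that phase $i$ halts wrongly with probability at most $1/(10i^2)$, and so that the first phase with $B\ge100T$ fails to halt correctly with probability at most $1/10$. These probabilities sum to less than $1/3$. Phase $i$ takes $O(d2^{i/2}\log 2d\,\log(i+1))$ rounds, and summing up to that phase gives the bound. For $p=1$, use Theorem~\ref{thm:seq} in the trials.
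\end{proof}

Second, suppose that the oracle also returns positive integer action costs and the values of a non-negative admissible heuristic. Iterative-deepening A* (IDA*) \cite{Korf}, with unit increments, runs depth-first search with thresholds $C=1,2,\dots,C_{\max}$. At threshold $C$, a node whose path cost plus heuristic value exceeds $C$ has no children and does not count as a goal.

\begin{corollary}
Suppose that some plan of length at most $d$ costs at most $C_{\max}$. Let $T$ be the total number of nodes that IDA* generates, over all its iterations, with depth limit $d$. Then a cheapest plan of length at most $d$ can be found within the bounds of Theorems \ref{thm:seq} and \ref{thm:main} if $T$ is given, and within the bound of Corollary~\ref{cor:unknown} if it is not.
\end{corollary}

\begin{proof}
Hang the $C_{\max}$ pruned trees, in order, below a new root. Depth-first search of this tree of depth $d+1$ is exactly IDA*. A goal at threshold $C$ costs at most $C$. By admissibility, a cheapest plan is not pruned at the threshold equal to its cost. So the first goal of the combined tree is a cheapest plan.
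\end{proof}

\subsection{Limits of the speedup}

The hard instances consist of many chains, as in the sequential lower bound of Aaronson and Ambainis for search on a star of paths \cite{AA}. We hide the names of the states along each chain, so that parallel queries cannot run ahead.

\begin{theorem}\label{thm:lower}
For all $T\ge d\ge2$ and $p\ge1$ there is a state set with the following property. Deciding whether a tree of depth at most $d$, with at most $T$ non-root nodes, contains a goal takes $\Omega(d+\sqrt{Td/p})$ rounds of $p$ quantum queries.
\end{theorem}

\begin{proof}
Let $k=\lfloor T/d\rfloor$, $h=d-1$ and $M=4k^2h^2p$, and write $[n]=\{1,\dots,n\}$. The states are the initial state, a dead end, a goal, and the triples $(c,i,n)\in[k]\times[h]\times[M]$. Each triple has one action, and we identify it with its oracle position. The initial state has $k$ actions, leading to the states $(c,1,1)$.

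A \emph{table} $N$ is an array of names $n_{c,i}\in[M]$ with $n_{c,1}=1$. In the instance $y_N$, the state $(c,i,n_{c,i})$ leads to $(c,i+1,n_{c,i+1})$ for $i<h$, and every other triple leads to the dead end. The instance $x_{c,N}$ is the same, except that $(c,h,n_{c,h})$ leads to the goal. Each of these trees has depth $d$ and $kd\le T$ non-root nodes.

Let $P_{c,i}$ be the matrix, indexed by tables, that resamples $n_{c,i+1},\dots,n_{c,h}$ uniformly. Its entry at $(N,N')$ is $M^{-(h-i)}$ if the tables agree outside these names, and $0$ otherwise. It is an orthogonal projector that fixes the all-ones vector. Define
\[
\Gamma=\bigl[\,G_1\ \cdots\ G_k\,\bigr],\qquad G_c=\sum_{i=1}^hP_{c,i},
\]
where the rows are the instances $y_N$ and the columns of block $c$ are the instances $x_{c,N'}$. All-ones vectors show that $\|\Gamma\|\ge h\sqrt k$.

Fix a set $Z$ of at most $p$ positions. Say that $N$ \emph{hits} $(c,i)$ if $(c,i,n_{c,i})\in Z$. Let $H_{c,i}$ be the diagonal projector onto the tables that hit some $(c,i')$ with $i'>i$. Let $L_{c,i}$ be the diagonal projector onto the tables that hit $(c,i)$ and no such $(c,i')$.

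Suppose that $P_{c,i}[N,N']>0$. Then $y_N$ and $x_{c,N'}$ can differ only at the positions $(c,i',n_{c,i'})$ and $(c,i',n'_{c,i'})$ with $i'\ge i$, and moreover $n_{c,i}=n'_{c,i}$. Hence block $c$ of $\Gamma\circ\Delta_Z$ is entrywise at most
\[
\sum_{i=1}^h\bigl(H_{c,i}P_{c,i}+P_{c,i}H_{c,i}+L_{c,i}P_{c,i}L_{c,i}\bigr).
\]
The norm is monotone on matrices with non-negative entries, so it suffices to bound these terms.

The resampled names produce a hit with probability at most $p/M$. Therefore
\[
\|H_{c,i}P_{c,i}\|^2=\|P_{c,i}H_{c,i}P_{c,i}\|\le p/M .
\]
Summed over all $c$ and $i$, the first two kinds of term have norm at most $2kh\sqrt{p/M}=1$.

For fixed $c$, the projectors $L_{c,i}$ are mutually orthogonal, so $\|\sum_iL_{c,i}P_{c,i}L_{c,i}\|\le1$. This sum vanishes unless $Z$ contains a triple with first coordinate $c$, which is the case for at most $\min(p,k)$ values of $c$. The third kind of term thus contributes at most $\sqrt{\min(p,k)}$.

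It follows that $\|\Gamma\circ\Delta_Z\|\le2\sqrt{\min(p,k)}$. Fact~\ref{fact:lower} gives $\Omega\bigl(h\max(1,\sqrt{k/p})\bigr)$ rounds. Since $h\ge d/2$ and $k\ge T/(2d)$, this is the stated bound.
\end{proof}

The large branching factor at the root is not essential. If $d\ge4\log_2T$, one can halve the length of the chains and attach them to the leaves of a known binary tree. The same bound then holds with at most two actions per state.

\section{Current work}

Theorems \ref{thm:main} and \ref{thm:lower} fix the number of rounds for generalised tree search up to a factor $O(\log d)$. Together with Theorem~\ref{thm:seq}, they fix it up to a constant when $p=O(1)$ or $T=O(pd)$. They also give the cost of a limit on running time. If only $R$ rounds are available, with $R$ at least a suitable constant times $d$, then $\Omega(Td/R^2)$ copies of the oracle are necessary and $O(1+Td\log^2(2d)/R^2)$ suffice.

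Two questions remain open. The first is whether the factor $\log d$ can be removed. In our construction it arises because nodes may be generated again at each of the $J+1$ scales. The second concerns the operations between queries. Fact~\ref{fact:upper} does not bound their cost, and a circuit of small depth and width for the same algorithm would turn the bound on rounds into a bound on running time.

\end{document}
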